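\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\cI}{\mathcal I}
\newcommand{\bI}{\overline{\mathcal I}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathsf E}
\newcommand{\LL}{\mathbb L_X}
\newcommand{\lx}{\underline x}
\newcommand{\ux}{\overline x}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\textbf{Sharp conditions for Nash equilibria of threshold type\\ in $N$-player nonzero-sum games of stopping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We study stopping games on a linear diffusion between any number of players, each of whom prefers that an opponent stops. We prove that a pure Nash equilibrium of threshold type exists whenever each player's stopping cost is convex--concave--convex in the natural scale. No relation between the costs of different players is required. The costs need not be differentiable and the discount rates may differ. The shape condition is sharp: every $C^2$ cost which violates it leads, against a suitable opponent who satisfies it, to a game without an equilibrium in hitting times. We also determine exactly which nondegenerate patterns of convexity and concavity guarantee an equilibrium of threshold type, and which guarantee one in hitting times.
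\medskip

\textbf{MSC2020 subject classification}: 91A55, 91A06, 91A15, 60G40, 60J60.

\section{Introduction}

Let $X$ be a regular diffusion on an interval $\cI=(\lx,\ux)$, killed at the time $\zeta$ at which it leaves $\cI$. Each of $N\ge2$ players selects a stopping time $\tau_k\le\zeta$. The game ends at $\theta:=\min_k\tau_k$, and the stop is attributed to player $\iota:=\max\{k:\tau_k=\theta\}$. Player $k$ seeks to minimise
\begin{equation}\label{J}
\cJ_k(\tau_1,\dots,\tau_N;z):=\EE_z\Big[e^{-r_k\theta}\big(G_k(X_\theta)\one_{\{\iota=k\}}+L_k(X_\theta)\one_{\{\iota\ne k\}}\big)\one_{\{\theta<\zeta\}}\Big],
\end{equation}
where $z$ is the initial point and $L_k\le G_k$. For $N=2$ and $r_1=r_2$ this is the Dynkin game of De Angelis, Ferrari and Moriarty \cite{DFM}.

We look for equilibria of \emph{threshold type}. These are described by a quadruple $(x,y,i,j)$, where $\lx\le x\le y\le\ux$ and $i,j$ are players, with the following meaning:
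\begin{equation}\label{thr}
\text{player $i$ stops when $X_t\le x$,\quad player $j$ stops when $X_t\ge y$,}
\end{equation}
and there is no other stopping. We allow $i=j$, and the thresholds $x=\lx$ and $y=\ux$ are never triggered. The identities $i$ and $j$ are among the unknowns.

\subsection{Background and contribution}

Equilibria in general stopping times are constructed in \cite{HZ} for two players and in \cite{HH} for several, but these strategies need not be Markovian. For linear diffusions, Markovian equilibria in \emph{randomised} stopping times were obtained by D\'ecamps, Gensbittel and Mariotti \cite{DGM} and by Christensen and Schultz \cite{CS}. An example in \cite{DGM} shows that randomisation cannot always be avoided, so equilibria in hitting times require further hypotheses. They are known to exist in the zero-sum case \cite{EP,EV}, and when the discounted costs $L_k(X_t)$ are submartingales \cite{CL}.

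A third kind of hypothesis restricts only the shape of the $G_k$. Let $\LL$ be the generator of $X$ and, for $G_k\in C^2(\cI)$, set
\begin{equation}\label{signs}
\Gamma_k:=\{(\LL-r_k)G_k>0\},\qquad \Delta_k:=\{(\LL-r_k)G_k<0\}.
\end{equation}
Theorem 3.2 of \cite{DFM} gives a threshold equilibrium for two players when each $(\LL-r)G_k$ has a single zero, $\Gamma_1$ is a lower half-line, $\Gamma_2$ is an upper half-line, and their closures are disjoint. Section 3.4 of that paper treats two half-lines with the same orientation (see also \cite{Murto}). Attard \cite{Attard} obtained related results for absorbed Brownian motion. Martyr and Moriarty \cite{MM} removed differentiability and allowed the half-lines to overlap. In their threshold equilibria the lower end still belongs to player 1 and the upper end to player 2. Hobson and Liu \cite{HL} study a multi-player game on a spider, in which each player can stop only on their own ray.

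Here all players may compete for both ends of the continuation interval. This creates a difficulty: when a threshold changes hands, two players' costs at that threshold jump between $G_k$ and $L_k$, and their preferred positions for the other threshold jump as well. We use the geometric description of optimal stopping from \cite{DK}, together with the idea from \cite{DFM} of composing best replies defined by tangent lines. The new ingredient is a partition of the players, determined by who objects to whose single-player solution. It selects best replies whose envelopes are continuous and whose fixed points are all equilibria. Our counterexamples adapt the cycle of best replies in the example of \cite{DGM}.

\subsection{Outline of main results}

For $C^2$ costs, call a point of $\Gamma_k$ \emph{enclosed} if it lies between two points of $\Delta_k$. Under growth conditions at the endpoints we prove the following.
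\begin{enumerate}
\item If no player has an enclosed point, an equilibrium of threshold type exists. Theorem \ref{thm:main} proves this for merely continuous costs, and it contains \cite[Theorem 3.2]{DFM}.
\item Prescribe the sets $\Gamma_k,\Delta_k$, with each $\Gamma_k\cup\Delta_k$ dense. An equilibrium in hitting times exists for all costs with these signs if and only if no player has an enclosed point, or some $\Delta_k$ is empty, or at most one $\Gamma_k$ is nonempty. Otherwise existence can fail even at one fixed initial point. For threshold equilibria the criterion is the same without the last alternative (Theorem \ref{thm:class}).
\item No single $C^2$ cost with an enclosed point can be added to the class in item 1 (Theorem \ref{thm:max}).
\item For three players, item 1 fails if $L_k$ may depend on which opponent stops (Proposition \ref{prop:id}).
\end{enumerate}
We do not study uniqueness.

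Section \ref{sec:set} fixes the setting. Equilibria are constructed in Section \ref{sec:con}, and Section \ref{sec:nec} contains the converse results. The Appendix gives a verification argument and two approximation lemmas.

\section{Setting}\label{sec:set}

\subsection{The nonzero-sum Dynkin game}

We work with a filtration satisfying the usual conditions. Strategies are stopping times not exceeding $\zeta$. For a relatively closed set $S\subseteq\cI$, write $\tau(S):=\inf\{t\ge0:X_t\in S\}\wedge\zeta$.

\begin{definition}
A profile $(\tau_1,\dots,\tau_N)$ is an equilibrium at $z\in\cI$ if no player $k$ can lower $\cJ_k(\,\cdot\,;z)$ by replacing $\tau_k$ with another strategy. It is a Nash equilibrium if this holds at every $z\in\cI$. It is in hitting times if $\tau_k=\tau(S_k)$ for closed sets $S_1,\dots,S_N$.
\end{definition}

\subsection{The underlying diffusion}

Up to time $\zeta$, the process $X$ is a weak solution of $dX_t=\mu(X_t)dt+\sigma(X_t)dB_t$, where $\mu,\sigma$ are continuous and $\sigma^2>0$ on $\cI$. Thus $\LL H=\frac12\sigma^2H''+\mu H'$. Each endpoint may be natural, entrance, exit, or regular with killing. We regard $\bI:=[\lx,\ux]$ as a compact interval of the extended line.

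For $r_k>0$, let $\psi_k$ and $\phi_k$ be the increasing and decreasing fundamental solutions of $\LL H=r_kH$. If the scale function of $X$ is bounded we also allow $r_k=0$. In that case $\psi_k$ and $\phi_k$ are the positive solutions vanishing at $\lx$ and at $\ux$, respectively. We recall from \cite[Ch.~II]{BS} that $\psi_k/\phi_k$ increases from $0$ to $\infty$ and that
\begin{equation}\label{lap}
\EE_z\big[e^{-r_k\tau(\{y\})}\one_{\{\tau(\{y\})<\zeta\}}\big]=
\begin{cases}\psi_k(z)/\psi_k(y),&z\le y,\\ \phi_k(z)/\phi_k(y),&z\ge y.\end{cases}
\end{equation}

\subsection{A class of stopping cost functions}

We use a bounded version of the change of variables in \cite{DK}:
\[
h_k:=\psi_k+\phi_k,\qquad s_k:=\frac{\psi_k}{h_k},\qquad f_k:=-\frac{G_k}{h_k},\qquad w_k:=-\frac{L_k}{h_k}.
\]
The map $s_k$ extends to an increasing homeomorphism from $\bI$ onto $[0,1]$, and it is a $C^2$ diffeomorphism in the interior. We give $f_k$ and $w_k$ the value $0$ at both endpoints.

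\emph{Throughout, the words affine, concave, convex, chord and slope, and derivatives of $f_k$, refer to the variable $s_k$ of the player concerned.} For $G_k\in C^2(\cI)$, differentiation gives
\begin{equation}\label{second}
\frac{d^2f_k}{ds_k^2}=-\frac{2h_k^3}{\sigma^2(\psi_k'\phi_k-\psi_k\phi_k')^2}\,(\LL-r_k)G_k .
\end{equation}
Hence $f_k''<0$ on $\Gamma_k$ and $f_k''>0$ on $\Delta_k$.

\begin{definition}\label{def:C}
The class $\cC_k$ consists of the functions $f\in C(\bI)$ which vanish at both endpoints and which, for some $\lx\le a\le b\le\ux$, are concave on $[\lx,a]$, convex on $[a,b]$ and concave on $[b,\ux]$ in the variable $s_k$.
\end{definition}

Suppose that $G_k\in C^2(\cI)$ and $f_k$ tends to $0$ at both endpoints. Then $f_k\in\cC_k$ if and only if player $k$ has no enclosed point. This follows from \eqref{second}, taking for $[a,b]$ the closed convex hull of $\Delta_k$ when that set is nonempty.

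\subsection{Sufficient conditions on the stopping costs and notation}

We say that $\lx$ is \emph{steep} for player $k$ if either $G_k/\psi_k\to-\infty$ at $\lx$, or $f_k$ is concave on no interval $[\lx,z]$ with $z\in\cI$. Steepness of $\ux$ is defined symmetrically, using $G_k/\phi_k$.

\begin{ass}\label{ass}
\begin{itemize}
\item[(i)] For every $k$, the costs $G_k,L_k$ are continuous and $L_k\le G_k$.
\item[(ii)] For every $k$, $f_k\in\cC_k$.
\item[(iii)] Every $w_k$ is bounded. At each endpoint, either all the $w_k$ tend to $0$, or the endpoint is steep for all players.
\end{itemize}
\end{ass}

We call $-\cJ_k(\,\cdot\,;z)/h_k(z)$ the \emph{gain} of player $k$ at $z$. Players maximise their gains. For a profile in hitting times we denote the gain by $V_k(z)$ and put $V_k(\lx)=V_k(\ux)=0$. The components of $\cI\setminus\bigcup_mS_m$ are called \emph{gaps}. On $\bigcup_mS_m$, the gain $V_k$ equals $f_k$ where the stop is attributed to $k$, and $w_k$ elsewhere. By \eqref{lap} and the strong Markov property,
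\begin{equation}\label{affine}
\text{$V_k$ is affine on the closure in $\bI$ of every gap.}
\end{equation}

\begin{definition}\label{def:bal}
Let $\lx\le x<y\le\ux$ and let $i,j$ be players. Let $D_k$ be the interval $[x,y]$, enlarged by $[\lx,x]$ if $k=i$ and by $[y,\ux]$ if $k=j$. Define $V_k$ on $D_k$ to be affine on $[x,y]$, with
\begin{align*}
&V_k=f_k\text{ on }[\lx,x]\text{ if }k=i, &&V_k(x)=w_k(x)\text{ if }k\ne i,\\
&V_k=f_k\text{ on }[y,\ux]\text{ if }k=j, &&V_k(y)=w_k(y)\text{ if }k\ne j.
\end{align*}
The quadruple $(x,y,i,j)$ is balanced if, for every $k$, the function $V_k$ is concave and $V_k\ge f_k$ on $D_k$.
\end{definition}

These $V_k$ are the gains of the profile \eqref{thr}. By Proposition \ref{prop:ver}, a balanced quadruple gives a Nash equilibrium. Definition \ref{def:bal} is purely geometric, and we shall also apply it to functions $w_k$ which do not vanish at the endpoints.

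\section{Construction of Nash equilibria}\label{sec:con}

We first find a balanced quadruple for smooth data and then pass to the limit.

\subsection{The case of regular data}

We begin with a single player. We drop the index and identify $\bI$ with $[0,1]$ through that player's scale. A pair $(f,w)$ of continuous functions on $[0,1]$ is \emph{regular} if $w>f$ on $[0,1]$ and
\begin{equation}\label{reg}
\begin{gathered}
f\in C^2(0,1),\quad f(0)=f(1)=0,\quad f'(0+)=+\infty,\quad f'(1-)=-\infty,\\
f''<0\text{ on }(0,a)\cup(b,1),\quad f''>0\text{ on }(a,b),\quad\text{for some }0<a<b<1.
\end{gathered}
\end{equation}
Write $T_z(t):=f(z)+f'(z)(t-z)$ for the tangent at $z$.

\begin{lemma}\label{lem:env}
There are $\alpha\in(0,a)$ and $\beta\in(b,1)$ such that $T_\alpha=T_\beta$ and the least concave majorant of $f$ equals $T_\alpha$ on $[\alpha,\beta]$ and $f$ elsewhere. In particular, $T_z\ge f$ on $[0,1]$ for $z\in(0,\alpha]\cup[\beta,1)$.
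\end{lemma}
\begin{proof}
The open set on which the majorant exceeds $f$ contains $(a,b)$. On each of its components the majorant is a chord of $f$, so each component meets $(a,b)$. There is therefore exactly one component $(\alpha,\beta)$. The infinite slopes exclude $\alpha=0$ and $\beta=1$, so the chord is tangent to $f$ at both ends. Finally, $T_a$ and $T_b$ lie below $f$ on $(a,b)$, which excludes $\alpha=a$ and $\beta=b$.
\end{proof}

Thus $(\alpha,\beta)$ is the player's continuation interval in the absence of opponents. We next define the player's preferred lower threshold $\lambda(y)\in(0,a\wedge y)$, when an opponent stops at $y\in(0,1]$, by
\begin{equation}\label{lam}
T_{\lambda(y)}(y)=\begin{cases}w(y),&y\le\beta,\\ w(y)\vee T_\alpha(y),&y\ge\beta.\end{cases}
\end{equation}
The right-hand side is continuous, since $w(\beta)>f(\beta)=T_\alpha(\beta)$.

Let us check that \eqref{lam} has exactly one solution. The map $z\mapsto T_z(y)$ has derivative $f''(z)(y-z)$, so it decreases strictly from $+\infty$ on $(0,a\wedge y]$. Its final value is below the right-hand side of \eqref{lam}:
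\begin{itemize}
\item for $y\le a$, we have $T_y(y)=f(y)<w(y)$;
\item for $a<y\le\beta$, we have $T_a(y)\le f(y)<w(y)$, because $f'$ increases on $[a,b]$ and $f'\ge f'(\beta)=f'(\alpha)>f'(a)$ on $[b,\beta]$;
\item for $y>\beta$, we have $T_a(y)<T_\alpha(y)$.
\end{itemize}
Hence $\lambda$ is well defined and continuous on $(0,1]$. Symmetrically, a continuous function $\rho(x)\in(b\vee x,1)$ is defined for $x\in[0,1)$ by
\[
T_{\rho(x)}(x)=\begin{cases}w(x),&x\ge\alpha,\\ w(x)\vee T_\beta(x),&x\le\alpha.\end{cases}
\]
By construction,
\begin{equation}\label{out}
y\ge\beta\ \Rightarrow\ \lambda(y)\le\alpha,\qquad\qquad x\le\alpha\ \Rightarrow\ \rho(x)\ge\beta.
\end{equation}

We say that the player \emph{objects} to $(x,y)$ if $f$ exceeds the chord of $w$ over $[x,y]$ somewhere in that interval.

\begin{lemma}\label{lem:one}
Let $(f,w)$ be regular and let $0<x<y<1$.
\begin{itemize}
\item[(i)] If $x=\lambda(y)$, then $T_x(y)=w(y)$ and $T_x\ge f$ on $[x,y]$, except possibly when both $x=\alpha$ and $y>\beta$. If $y=\rho(x)$, then $T_y(x)=w(x)$ and $T_y\ge f$ on $[x,y]$, except possibly when both $y=\beta$ and $x<\alpha$.
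\item[(ii)] If $x=\lambda(y)$ and $y=\rho(x)$, then $x\le\alpha$ and $y\ge\beta$.
\item[(iii)] If the player objects to $(x,y)$, then at least one of the following holds:
\begin{itemize}
\item[(A)] $y\le\beta$ and $\lambda(y)>x$;
\item[(B)] $x\ge\alpha$ and $\rho(x)<y$;
\item[(C)] $x<\alpha$, $y>\beta$, $\lambda(y)>x$ and $\rho(x)<y$.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
(i) By symmetry we prove only the first statement. If $T_x(y)\ne w(y)$, then $y>\beta$ and $T_x(y)=T_\alpha(y)$, so $x=\alpha$. This is the excluded case.

For $x\le\alpha$, the inequality $T_x\ge f$ is in Lemma \ref{lem:env}. For $x>\alpha$ we have $y<\beta$ by \eqref{out}. The derivative $f'(x)-f'$ of $T_x-f$ is positive on $(x,a]$ and decreasing on $[a,b]$. It is negative on $[b,\beta]$, where $f'\ge f'(\alpha)>f'(x)$. Thus $T_x-f$ attains its minimum over $[x,y]$ at an endpoint, and there it is nonnegative.

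(ii) Since $T_x(y)>f(y)$ and $T_y(x)>f(x)$,
\[
f'(x)>\frac{f(y)-f(x)}{y-x}>f'(y).
\]
If $x>\alpha$, then $f'(y)<f'(x)<f'(\alpha)=f'(\beta)$. As $y>b$, this gives $y>\beta$, contrary to \eqref{out}. Hence $x\le\alpha$, and then $y\ge\beta$ by \eqref{out}.

(iii) Let $c$ be the chord of $w$ over $[x,y]$. We first show that $y>\beta$ implies $\rho(x)<y$. Otherwise $\beta<y\le\rho(x)$, and (i) gives $T_y(x)\le T_{\rho(x)}(x)=w(x)$. Also $T_y(y)<w(y)$. Then $c\ge T_y\ge f$ on $[x,y]$, and there is no objection. Symmetrically, $x<\alpha$ implies $\lambda(y)>x$. These two implications prove the claim unless $\alpha\le x<y\le\beta$.

In the remaining case, let $z\in(x,y)$ maximise $f-c$. Then $T_z-c$ is a positive constant, and $z\notin(a,b)$ by strict convexity. If $z\le a$, then $T_z(y)>w(y)$ gives $\lambda(y)>z>x$, which is (A). If $z\ge b$, we obtain (B) in the same way.
\end{proof}

We now return to $N$ players. All points and maps attached to player $k$ carry the index $k$ and are transported back to $\bI$.

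\begin{prop}\label{prop:reg}
If every pair $(f_k,w_k)$ is regular, there is a balanced quadruple with $x,y\in\cI$.
\end{prop}
\begin{proof}
If, for some $i$, no other player objects to $(\alpha_i,\beta_i)$, then $(\alpha_i,\beta_i,i,i)$ is balanced by Lemma \ref{lem:env}. We may therefore suppose that every $(\alpha_i,\beta_i)$ meets an objection. The proof then has four steps.
\medskip

\noindent\emph{Step 1 (A partition of the players).}
We place the players in two classes, $\mathcal N_-$ and $\mathcal N_+$, in order of increasing $\beta_i$. For player $i$, choose a player $k$ who objects to $(\alpha_i,\beta_i)$, and one alternative of Lemma \ref{lem:one}(iii) which holds for $k$.
\begin{itemize}
\item In case (A), place $i$ in $\mathcal N_+$.
\item In case (B), place $i$ in $\mathcal N_-$.
\item In case (C) we have $\beta_k<\beta_i$, so $k$ has already been placed. Place $i$ in the other class.
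\end{itemize}
Wherever the index sets are nonempty, define
\begin{align*}
\Lambda(y)&:=\max\{\lambda_k(y):\ k\in\mathcal N_-\ \text{ or }\ y\le\beta_k\},\\
R(x)&:=\min\{\rho_k(x):\ k\in\mathcal N_+\ \text{ or }\ x\ge\alpha_k\}.
\end{align*}
In case (A), and in case (C) with $k\in\mathcal N_-$, the objector is counted in $\Lambda(\beta_i)$ and $\lambda_k(\beta_i)>\alpha_i$. In the other cases the objector is counted in $R(\alpha_i)$ and $\rho_k(\alpha_i)<\beta_i$. Therefore
\begin{equation}\label{key}
i\in\mathcal N_+\ \Rightarrow\ \Lambda(\beta_i)>\alpha_i,\qquad\qquad
i\in\mathcal N_-\ \Rightarrow\ R(\alpha_i)<\beta_i.
\end{equation}

\noindent\emph{Step 2 (Continuity of $\Lambda$ and $R$).}
Say that $k$ \emph{attains} $\Lambda(y)$ if $k$ is counted in this maximum and $\lambda_k(y)=\Lambda(y)$, and similarly for $R$. For $k\in\mathcal N_+$, \eqref{out} and \eqref{key} give $\lambda_k(\beta_k)\le\alpha_k<\Lambda(\beta_k)$. Together with the symmetric inequality, this yields
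\begin{equation}\label{strict}
k\in\mathcal N_+\text{ attains }\Lambda(y)\ \Rightarrow\ y<\beta_k,\qquad
k\in\mathcal N_-\text{ attains }R(x)\ \Rightarrow\ x>\alpha_k.
\end{equation}
If $\mathcal N_-$ were empty, a player attaining $\Lambda(\max_k\beta_k)$ would violate \eqref{strict}. So $\mathcal N_-$ is nonempty, and $\Lambda$ is defined on all of $(\lx,\ux]$.

Each player is counted on a relatively closed set, so $\Lambda$ is upper semicontinuous. By \eqref{strict}, a player attaining $\Lambda(y)$ is counted throughout a neighbourhood of $y$, so $\Lambda$ is also lower semicontinuous. Likewise $R$ is defined and continuous on $[\lx,\ux)$.
\medskip

\noindent\emph{Step 3 (A fixed point).}
Let $\bar a:=\max_ka_k$. The map $\Lambda\circ R$ sends $[\lx,\bar a]$ continuously into $(\lx,\bar a)$, so it has a fixed point $x$. With $y:=R(x)$ we have
\[
\lx<x<y<\ux,\qquad x=\Lambda(y),\qquad y=R(x).
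\]
No player objects to $(x,y)$. Indeed, (A) would give $\Lambda(y)>x$ and (B) would give $R(x)<y$. Alternative (C) would give one of these two inequalities, according to the class of the objector.
\medskip

\noindent\emph{Step 4 (The owners of the thresholds).}
Let $i$ attain $\Lambda(y)$ and let $j$ attain $R(x)$. If $i=j$, then Lemma \ref{lem:one}(ii) gives $x\le\alpha_i$ and $y\ge\beta_i$. This contradicts \eqref{strict}, whichever class contains $i$. Hence $i\ne j$.

Suppose that $x=\alpha_i$ and $y>\beta_i$. Since $i$ is counted in $\Lambda(y)$, we must have $i\in\mathcal N_-$. But then \eqref{key} gives $y=R(\alpha_i)<\beta_i$, a contradiction. The exception in Lemma \ref{lem:one}(i) is thus ruled out.

It follows that on $[x,y]$ the function $V_i$ is the tangent to $f_i$ at $x$, and that it dominates $f_i$ there. Since $x<a_i$, the function $V_i$ is concave on $D_i=[\lx,y]$. The argument for $j$ is symmetric. For any other player, $V_k$ is the chord of $w_k$, which dominates $f_k$ by Step 3.
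\end{proof}

\subsection{The general case}

\begin{theorem}[\textbf{Existence of an equilibrium}]\label{thm:main}
Under Assumption \ref{ass} the game has a Nash equilibrium of threshold type. More precisely, at least one of the following holds.
\begin{enumerate}
\item Some $f_i$ is concave on $\bI$. It is then an equilibrium for $i$ to stop at once and for the others never to stop.
\item There is a balanced quadruple $(x,y,i,j)$. It defines an equilibrium.
\item There are $i\ne j$ and $x\in\cI$ such that $f_i$ is concave on $[\lx,x]$, $f_j$ is concave on $[x,\ux]$, $f_i(x)=w_i(x)$ and $f_j(x)=w_j(x)$. Then $(x,x,i,j)$ defines an equilibrium.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case the equilibrium property follows from Proposition \ref{prop:ver}. We suppose that no $f_k$ is concave and show that case 2 or case 3 holds.
\medskip

\noindent\emph{Step 1 (All $w_k$ tend to zero at both endpoints).}
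By Lemma \ref{lem:approx} there are functions $f_k^n$ satisfying \eqref{reg} which converge uniformly to $f_k$. Put $w_k^n:=w_k+\|f_k^n-f_k\|_\infty+1/n$. Proposition \ref{prop:reg} gives balanced quadruples for these data. Along a subsequence they have the form $(x_n,y_n,i,j)$, with $x_n\to x$ and $y_n\to y$ in $\bI$. Denote the corresponding objects of Definition \ref{def:bal} by $V_k^n$ and $D_k^n$.

Suppose that $x<y$. Every $z\in D_k$ is a limit of points $z_n\in D_k^n$, and $V_k^n(z_n)\to V_k(z)$ for any such sequence. Concavity and domination pass to the limit, and we are in case 2.

Suppose that $x=y$. If $i=j$, the concave functions $V_i^n$ converge to $f_i$, which has been excluded. So $i\ne j$. Moreover $f_i$ is concave on $[\lx,x]$ and $f_j$ is concave on $[x,\ux]$, which forces $x\in\cI$. Concavity of $V_i^n$ gives
\[
w_i^n(y_n)-f_i^n(x_n)\le\big(s_i(y_n)-s_i(x_n)\big)\frac{f_i^n(x_n)}{s_i(x_n)}\longrightarrow0 .
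\]
Hence $w_i(x)=f_i(x)$, and symmetrically $w_j(x)=f_j(x)$. This is case 3.
\medskip

\noindent\emph{Step 2 (Steep endpoints).}
Let $E$ be the set of endpoints at which some $w_k$ does not tend to zero. These endpoints are steep for all players. Take a continuous $\chi:\bI\to[0,1]$ which vanishes on $E$, and apply Step 1 with
\[
\widetilde w_k:=f_k+\chi\,(w_k-f_k)
\]
in place of $w_k$. This gives a quadruple $(x,y,i,j)$.

We claim that each $e\in E$ has a neighbourhood $U_e$, independent of $\chi$, such that $x,y\notin U_e\cap\cI$. Granting this, choose $\chi=1$ outside these neighbourhoods. Then $\widetilde w_k=w_k$ at $x$ and at $y$. Cases 2 and 3 involve $w_k$ only at these points, so the theorem follows.

By symmetry it suffices to prove the claim for $e=\lx$. Choose $z_0\in\cI$ such that no $f_k$ is concave on $[z_0,\ux]$. Then $y>z_0$, and only the case $\lx<x<y$ needs attention. In that case $f_i$ is concave on $[\lx,x]$, so steepness gives $f_i/s_i=-G_i/\psi_i\to+\infty$ at $\lx$.

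Let $M$ bound all $|f_k|$ and $|w_k|$, and put $C_i:=4M/s_i(z_0)$. Choose $z_i\in\cI$, independently of $\chi$, with
\[
s_i(z_i)<\tfrac12s_i(z_0),\qquad \delta_i:=f_i(z_i)-C_is_i(z_i)>0.
\]
If $x<z_i$, the slope of $V_i$ on $[x,y]$ is at most $C_i$. Then $f_i(z_i)\le V_i(z_i)\le f_i(x)+C_is_i(z_i)$, that is, $f_i(x)\ge\delta_i$. Since $f_i$ tends to zero at $\lx$, this keeps $x$ away from $\lx$ and proves the claim.
\end{proof}

\begin{coroll}\label{cor:fit}
In case 2, if $x\in\cI$ and $G_i$ is differentiable at $x$, then
\[
f_i(x)+f_i'(x)\big(s_i(y)-s_i(x)\big)=\begin{cases}w_i(y),&i\ne j,\\ f_i(y),&i=j.\end{cases}
\]
The symmetric statement holds for player $j$ at $y$.
\end{coroll}
\begin{proof}
The slope of $V_i$ on $[x,y]$ is at most $f_i'(x)$ by concavity. It is at least $f_i'(x)$ because $V_i\ge f_i$.
\end{proof}

\begin{remark}\upshape
Under the hypotheses of \cite[Theorem 3.2]{DFM}, the function $f_1$ is strictly concave and then strictly convex, while $f_2$ is strictly convex and then strictly concave. Both $w_k$ are bounded, and $w_k>f_k$ on $\cI$. Lemma 3.1 of \cite{DFM} gives $G_1/\psi\to-\infty$ at $\lx$ and $G_2/\phi\to-\infty$ at $\ux$. So both endpoints are steep, and we are in case 2. The infinite slopes of $f_1$ and $f_2$ exclude $x=\lx$ and $y=\ux$, and concavity of $V_i$ and $V_j$ then forces $i=1$ and $j=2$. Corollary \ref{cor:fit} is the smooth-fit system of \cite{DFM} in our coordinates, so that theorem is recovered.
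\end{remark}

\section{Necessity of the conditions}\label{sec:nec}

Call a game \emph{standard} if, for every $k$, we have $G_k\in C^2(\cI)$, $L_k\in C(\cI)$, $L_k<G_k$, and $f_k,w_k$ tend to $0$ at both endpoints.

\begin{lemma}\label{lem:obs}
In a standard game, consider an equilibrium at $z$ in hitting times, and a point $u\in\cI$ at which the game ends with positive probability. Then $u$ belongs to exactly one set $S_k$. If $w_k\ge0$ on $\cI$, then $f_k(u)\ge0$.
\end{lemma}
\begin{proof}
Let the stop at $u$ be attributed to $k$. This player may replace $\tau_k$ by $\zeta$ on the event $\{\theta<\zeta,X_\theta=u\}$. If an opponent also stops at $u$, the change replaces $f_k(u)$ with $w_k(u)>f_k(u)$. If $w_k\ge0$, it replaces $f_k(u)$ with a nonnegative continuation gain.
\end{proof}

\subsection{Classification of sign patterns}

A \emph{sign pattern} is a family $(\Gamma_k,\Delta_k)_{k\le N}$, where $\Gamma_k$ and $\Delta_k$ are disjoint open subsets of $\cI$ with dense union. A standard game has this pattern if \eqref{signs} holds.

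\begin{theorem}[\textbf{Necessary and sufficient sign conditions}]\label{thm:class}
Fix the diffusion, the discount rates and a sign pattern. Consider the properties
\begin{itemize}
\item[(P1)] no player has an enclosed point;
\item[(P2)] some $\Delta_k$ is empty;
\item[(P3)] at most one $\Gamma_k$ is nonempty.
\end{itemize}
Every standard game with this pattern has a Nash equilibrium of threshold type if and only if (P1) or (P2) holds. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] every standard game with this pattern has a Nash equilibrium in hitting times;
\item[(b)] every such game has, for each $z\in\cI$, an equilibrium at $z$ in hitting times;
\item[(c)] (P1), (P2) or (P3) holds.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1 (Sufficiency).}
Under (P1), Theorem \ref{thm:main} applies. Under (P2), some $f_k$ is concave, and immediate stopping by that player alone is an equilibrium by Proposition \ref{prop:ver}.

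Under (P3), there is a player $i$ such that $f_k$ is convex for all $k\ne i$. Let $S_i$ be the subset of $\cI$ on which $f_i$ equals its least concave majorant, and let the other sets be empty. Then $V_i$ is that majorant. For $k\ne i$, on each gap $V_k$ is a chord of $w_k$, so it dominates the convex function $f_k$. Proposition \ref{prop:ver} applies again. Thus (c) implies (a), which trivially implies (b).
\medskip

\noindent\emph{Step 2 (Necessity for threshold equilibria).}
Suppose that (P1) and (P2) fail. Then some player $i$ has points $d_-<p<d_+$ with $p\in\Gamma_i$ and $d_\pm\in\Delta_i$. Take any $c<p<c'$ in $\cI$. Consider the piecewise affine function which vanishes at the endpoints and has the values $-1,\eta,-1$ at $d_-,p,d_+$. For small $\eta>0$ it is negative on $\cI\setminus(c,c')$ and has nonzero slopes at the endpoints. The last assertion of Lemma \ref{lem:smooth} therefore gives an $f_i$ with the prescribed signs such that
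\begin{equation}\label{fi}
f_i(p)>0,\qquad f_i<0\ \text{ on }\cI\setminus(c,c').
\end{equation}
Starting instead from a single node of value $-1$ in $\Delta_k$, we obtain for any $k$ an $f_k$ with the prescribed signs which is negative on $\cI$.

Use these negative functions for all $k\ne i$, and complete them to a standard game with all $w_k\ge0$. By Lemma \ref{lem:obs}, in a Nash equilibrium in hitting times every $S_k$ lies in $(c,c')$. For a profile of threshold type this means that nobody stops. But then player $i$ gains by stopping at $p$.
\medskip

\noindent\emph{Step 3 (Construction of a game when (c) fails).}
Keep $i$ and $p$. There is now a player $j\ne i$ for whom both $\Gamma_j$ and $\Delta_j$ are nonempty. After reflecting the state space if necessary, we can find
\begin{equation}\label{pos}
q\in\Gamma_j,\qquad d\in\Delta_j,\qquad q<p\wedge d.
\end{equation}
Indeed, pick $q\in\Gamma_j\setminus\{p\}$ and $d\in\Delta_j$, and reflect so that $q<d$. If $q>p$, density gives a point $t<p$ in $\Gamma_j\cup\Delta_j$. If $t\in\Gamma_j$, replace $q$ by $t$. Otherwise replace $d$ by $t$ and reflect once more.

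Fix $q<z<c<p<c'<c''<\ux$. Choose $f_i$ as in \eqref{fi}, and $f_k<0$ for $k\ne i,j$. Apply Lemma \ref{lem:smooth} to the piecewise affine function with values $\eta,-1$ at $q,d$, for small $\eta>0$. This gives an $f_j$ with the prescribed signs such that
\[
M:=\max f_j>0,\qquad f_j<0\ \text{ on }[z,\ux).
\]
Let $m$ and $m'$ be the smallest and largest maximisers of $f_j$. Let $u_0$ be the smallest maximiser of $Q:=f_j/(1-s_j)$ on $[\lx,z]$. We have $Q\le Q(m')$ on $[\lx,m']$, $Q'(m')>0$ and $Q(z)<0$. Hence $\lx<m\le m'<u_0<z$.

Take $K$ with $K\big(s_i(c'')-s_i(c')\big)>\max f_i$. Choose nonnegative $w_k\in C(\bI)$ which vanish at the endpoints, exceed $f_k$ on $\cI$, and satisfy
\begin{align*}
&w_j\ge M\ \text{ on }[m',c'], &&w_j=M\ \text{ on }[c,c'],\\
&w_i=K\ \text{ on }[m,m']\cup[c,c''], &&w_i=0\ \text{ on }[u_0,z].
\end{align*}
This is possible because $f_j<0$ on $[c,c']$, $f_i<0$ on $[u_0,z]$ and $K>\max f_i$.
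\medskip

\noindent\emph{Step 4 (There is no equilibrium at $z$).}
Suppose that an equilibrium at $z$ in hitting times exists. All $f_k(z)$ are negative, so by Lemma \ref{lem:obs} the point $z$ lies in a gap $(u,v)$. By the same lemma, either $u=\lx$ or only player $j$ stops at $u$. Similarly, either $v=\ux$, or $v\in(c,c')$ and only player $i$ stops at $v$.

Suppose that $v=\ux$. By \eqref{affine}, the gain of $j$ is $(1-s_j(z))Q(u)$. If $u<u_0$, the strategy $\tau(\{u_0\})$ does strictly better. So $u\in[u_0,z)$, and the gain of $i$ is zero. But $\tau(\{p\})$ gives $i$ a positive gain, a contradiction.

Suppose that $v\in(c,c')$. The gain of $j$ is a convex combination of $f_j(u)$ and $M$ with positive weights. The strategy $\tau(\{m'\})$ ends the game in $[m',v]$ and gives $j$ at least $M$. Therefore $f_j(u)=M$, so $u\in[m,m']$ and $w_i(u)=K$.

Now let player $i$ deviate by never stopping. The gap becomes $(u,v')$ for some $v'>v$, and the new gain is the chord of $w_i$ over $[u,v']$. Its value at $v$ is $K$ if $v'\le c''$. If $v'>c''$, its value is at least
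\[
K\,\frac{s_i(v')-s_i(v)}{s_i(v')-s_i(u)}\ge K\big(s_i(c'')-s_i(c')\big).
\]
In both cases it exceeds $f_i(v)$. The old and new gains are affine on $[u,v]$ and agree at $u$, so the new gain is strictly larger at $z$. This contradiction shows that (b) implies (c).
\end{proof}

\subsection{Maximality of the class of stopping costs}

In the preceding proof we were free to choose the costs. We now fix an arbitrary cost with an enclosed point.

\begin{theorem}[\textbf{Maximality}]\label{thm:max}
Let $N=2$ and $G_1\in C^2(\cI)$. Suppose that $f_1$ tends to zero at both endpoints and $f_1\notin\cC_1$. Then there is a standard game with this $G_1$, and with $f_2\in\cC_2$, which has no Nash equilibrium in hitting times.
\end{theorem}
\begin{proof}
\emph{Step 1 (The data).}
Let $p\in\Gamma_1$ be enclosed. The component of $\cI\setminus\Delta_1$ containing $p$ is a compact interval. On it $f_1$ is concave and lies strictly above its chord at $p$. The ends of this interval are limits of points of $\Delta_1$. So there are $d<p<d'$, with $d,d'\in\Delta_1$, such that $f_1(p)$ lies strictly above the chord of $f_1$ over $[d,d']$. Choose $d<a<p<b<d'$ with $[d,a]\cup[b,d']\subset\Delta_1$.

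Choose a $C^1$ function of $s_2$ which vanishes at $d$ and $d'$, strictly decreases on $[\lx,a]$ and $[b,\ux]$, and strictly increases on $[a,b]$. Arrange that its integrals with respect to $s_2$ over $[\lx,d]$, $[d,d']$ and $[d',\ux]$ are $1$, $0$ and $-1$. Let $f_2$ be its primitive vanishing at $\lx$. Then $f_2\in\cC_2$, it is strictly convex on $[a,b]$, and its maximum $1$ is attained exactly at $d$ and $d'$.

For small $\eta>0$, the function $w_2:=f_2+\eta s_2(1-s_2)$ is at most $1-\eta$ on the compact set $\bI\setminus\Delta_1$. Choose $e\in(d,a)$ and $e'\in(b,d')$ such that
\[
f_2>1-\eta/2\quad\text{and}\quad|f_2'|<\eta/2\qquad\text{on }[d,e]\cup[e',d'].
\]
Finally choose $w_1\in C(\bI)$ which vanishes at the endpoints, exceeds $f_1$ on $\cI$, and exceeds $\max f_1$ on $[e,e']$. Take it so close to $f_1$ at $d$ and $d'$ that its chord over $[d,d']$ passes below $f_1(p)$.
\medskip

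\noindent\emph{Step 2 (Non-existence).}
Suppose that $(S_1,S_2)$ defines a Nash equilibrium. Then $V_k\ge f_k$, and the two sets are disjoint by Lemma \ref{lem:obs}. Player $k$ does not stop inside an open interval on which $f_k$ is strictly convex, because waiting for the exit from a small neighbourhood would be better. Hence $S_1\cap\Delta_1=\emptyset$ and $S_2\cap(a,b)=\emptyset$.

If $d\notin S_2$, then $d$ lies in a gap. We have $V_2<1$ at its left end and $V_2\le1$ at its right end, so $V_2(d)<f_2(d)$, which is impossible. Thus $d\in S_2$, and likewise $d'\in S_2$.

Suppose that $S_1$ does not meet $(d,d')$. In that interval player 2 secures the gain $1$ by waiting for $d$ or $d'$, so $(d,d')$ is a gap. Then $V_1(p)<f_1(p)$, a contradiction.

Otherwise let $y:=\min(S_1\cap[d,d'])\in(a,b)$, and put $u:=\max(S_2\cap[d,a])$ and $u':=\min(S_2\cap[b,d'])$. If $u<e$, the slope of $V_2$ on the gap $(u,y)$ is less than $-\eta/2<f_2'(u)$, contradicting $V_2\ge f_2$. Hence $u\ge e$, and symmetrically $u'\le e'$. Starting from $y$, player 1 obtains a convex combination of $w_1(u)$ and $w_1(u')$ by never stopping. This exceeds $f_1(y)=V_1(y)$, again a contradiction.
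\end{proof}

\subsection{Costs which depend on who stops}

In \eqref{J}, player $k$ pays $L_k$ whichever opponent stops. Suppose instead that the cost is $L_{km}$ when $\iota=m\ne k$, and let $w_{km}:=-L_{km}/h_k$.

\begin{prop}\label{prop:id}
There is such a three-player game without a Nash equilibrium in hitting times, in which every $f_k$ belongs to $\cC_k$, and every $w_{km}$ is continuous on $\bI$, vanishes at the endpoints and exceeds $f_k$ on $\cI$.
\end{prop}
\begin{proof}
Take Brownian motion on $(0,1)$ and $r_k=0$, so that $h_k=1$ and $s_k(z)=z$. Put
\[
f_1(z)=f_2(z)=f(z):=z(1-z)(1-3z),\qquad f_3(z):=f(1-z).
\]
Each of these cubics has one inflection point. The function $f$ has a unique maximiser $q<1/6$ and strictly decreases on $[q,1/3]$. Put $M:=f(q)$ and $A(z):=(1-z)/12$, and note that $A(z)-f(z)=3(1-z)(z-1/6)^2$. Choose nonnegative $w_{km}$ as in the statement, such that
\begin{gather*}
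w_{31}(z)=z/12\ \text{ and }\ w_{32}(z)=M\ \text{ on }[q,1/3],\qquad w_{12}(q),\,w_{21}(q)<A(q),\\
w_{13},w_{23}\le M\ \text{ on }[1/2,1],\\
w_{13}(5/6)=w_{23}(1-q)=M,\qquad w_{23}(5/6)=w_{13}(1-q)=0.
\end{gather*}

Suppose that a Nash equilibrium in hitting times exists. The proof of Lemma \ref{lem:obs} shows that its sets are disjoint, that $S_1,S_2\subset(0,1/3]$ and that $S_3\subset[2/3,1)$. Let $(u,v)$ be the gap containing $1/2$. Let $i\in\{1,2\}$ be the player who stops at $u$ (either one if $u=0$), and let $k:=3-i$. If $u<q$, then $V_i(q)<M=f(q)$. So $u\in[q,1/3]$.

If $i=1$, optimality for player 3 forces $v=5/6$, the only point of $(0,1]$ at which $f_3$ touches its majorant $z/12$. If $i=2$, it forces $v=1-q$, the only point at which $f_3=M$. In both cases $w_{i3}(v)=M$ and $w_{k3}(v)=0$.

If $u>q$, player $i$ gains at $1/2$ by stopping slightly below $u$ instead. Thus $u=q$. Then $V_k<A$ at both ends of the gap, so $V_k(1/6)<A(1/6)=f(1/6)$, a contradiction.
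\end{proof}

\appendix
\section{Appendix}

\subsection{A verification result}

The following is a version of the usual concavity criterion (cf.\ \cite{DK} and \cite[Appendix A.4]{DFM}).

\begin{prop}\label{prop:ver}
Fix a player $k$ for whom $f_k\le w_k$ are bounded and continuous on $\cI$. Consider a profile in hitting times and put $S:=\bigcup_{m\ne k}S_m$. Suppose that $f_k=w_k$ on $S_k\cap S$. Suppose also that $V_k$ is concave and dominates $f_k$ on the closure in $\bI$ of each component of $\cI\setminus S$. Then $\tau(S_k)$ is a best reply at every initial point.
\end{prop}
\begin{proof}
We drop the index $k$. On $S$ we have $V=w\ge f$, and no deviation improves on this. Let $z$ lie in a component $(u,v)$ of $\cI\setminus S$. Choose an affine function $A=c_1s+c_2(1-s)$ with $A\ge V$ on $[u,v]$ and $A(z)=V(z)$.

After any deviation the game ends at a time $\theta\le\tau(S)$, and
\begin{equation}\label{bound}
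-\cJ\le\EE_z\big[e^{-r\theta}(c_1\psi+c_2\phi)(X_\theta)\one_{\{\theta<\zeta\}}\big].
\end{equation}
It\^o's formula and Fatou's lemma give $\EE_z[e^{-r\theta}\psi(X_\theta)\one_{\{\theta<\zeta\}}]\le\psi(z)$. If $v<\ux$, then $\theta\le\tau(\{v\})$, and equality holds by \eqref{lap} and the strong Markov property. If $v=\ux$, then $c_1=A(\ux)\ge V(\ux)=0$. In either case the $\psi$ term in \eqref{bound} is at most $c_1\psi(z)$. Symmetrically, the $\phi$ term is at most $c_2\phi(z)$. Hence $-\cJ\le h(z)V(z)$.
\end{proof}

\subsection{Two approximation lemmas}

We work on $[0,1]$. Piecewise affine functions are continuous and have finitely many kinks.

\begin{lemma}\label{lem:smooth}
Let $f_0$ be piecewise affine with $f_0(0)=f_0(1)=0$. Let $\kappa\in C(0,1)$ be positive at the concave kinks of $f_0$ and negative at its convex kinks, with $t(1-t)\kappa(t)$ bounded. For each $\varepsilon>0$ there is $f\in C[0,1]\cap C^2(0,1)$ such that
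\begin{itemize}
\item $f(0)=f(1)=0$ and $|f-f_0|\le\varepsilon$;
\item $-f''$ has the same sign as $\kappa$ everywhere, and is a positive constant multiple of $\kappa$ near $0$ and $1$.
\end{itemize}
If $\kappa$ is bounded, one can also arrange that $|f(s)-f_0(s)|\le\varepsilon s(1-s)$.
\end{lemma}
\begin{proof}
Let $\mathcal K(s,t):=(s\wedge t)(1-s\vee t)$. Then $f_0=\sum_mc_m\mathcal K(\cdot,t_m)$, where the $t_m$ are the kinks and $c_m\kappa(t_m)>0$. Let $\varphi_m$ be continuous probability densities, supported in small neighbourhoods of the $t_m$ on which $\kappa$ keeps its sign. For $\delta>0$ put
\[
f(s):=\int_0^1\mathcal K(s,t)\Big(\sum_mc_m\varphi_m(t)+\delta\kappa(t)\Big)dt.
\]
Since $\mathcal K(s,t)\le t(1-t)$, the function $f$ is continuous on $[0,1]$ and vanishes at the endpoints. Also $-f''=\sum_mc_m\varphi_m+\delta\kappa$.

The ratio $\mathcal K(s,t)/(s(1-s))$ extends to a continuous function on $[0,1]\times(0,1)$, bounded by $1$. As the supports shrink, the error caused by the $\varphi_m$ is therefore $o(1)\,s(1-s)$, uniformly in $s$. The term containing $\delta$ is uniformly $O(\delta)$, and it is $O(\delta)\,s(1-s)$ when $\kappa$ is bounded.
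\end{proof}

In Section \ref{sec:nec} we use the bounded function $\kappa(t)=\operatorname{dist}(t,[0,1]\setminus s_k(\Gamma_k))-\operatorname{dist}(t,[0,1]\setminus s_k(\Delta_k))$. By \eqref{second}, the cost $G_k=-h_k\,(f\circ s_k)$ then has the prescribed signs.

\begin{lemma}\label{lem:approx}
Every $f\in\cC_k$ is a uniform limit of functions satisfying \eqref{reg}.
\end{lemma}
\begin{proof}
Interpolate $f$ linearly on a fine grid containing the points $a,b$ of Definition \ref{def:C}. All convex kinks of the interpolant lie in $[a,b]$, and no concave kink lies in $(a,b)$. Hence no concave kink lies between two convex ones. We can therefore choose $0<a'<b'<1$ such that all convex kinks lie in $(a',b')$ and all concave kinks lie outside $[a',b']$. Apply Lemma \ref{lem:smooth} with
\[
\kappa(t)=\frac{(t-a')(t-b')}{t(1-t)}.
\]
This function is positive and not integrable near each endpoint, which gives the infinite slopes in \eqref{reg}.
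\end{proof}

\end{document}
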